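\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\B{{\mathbb B}}\def\N{{\mathbb N}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}\def\cT{{\mathcal T}}\def\cC{{\mathcal C}}
\def\yb{{\mathfrak s}}
\def\om{\cO{\rm mod}^{\yb}}\def\bmods{\B{\rm mod}^{\yb}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\def\id{{\rm id}}\def\pr{{\rm pr}}\def\dn{{\downarrow}}

\title{Homological algebra over semiringed toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
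Connes and Consani proved that Boolean modules with an involution form a homological category in the sense of Grandis. We find the exact range of this theorem: it holds for a sheaf of semirings on a topos if and only if the equation $2a+3b=1$ is locally solvable. We also turn their sufficient condition for a null kernel to imply injectivity into an exact criterion. In characteristic one we compute their Ext functor for arbitrary objects on an arbitrary topos, and show that Grandis's condition (a) holds whenever the first argument is finite but can fail when it is countable. Finally, we prove that the resulting first sheaf cohomology is null on every paracompact space, and that on the scaling site no functor $H^1$ extends the global sections of all short doubly exact sequences to natural exact sequences.
\end{abstract}

\tableofcontents

\section{Introduction}

Connes and Consani \cite{CC} proposed to base the cohomology of sheaves of $\R_{\max}$-modules on the non-abelian homological algebra of Grandis \cite{Gr}. The missing sign is replaced by an involution $\sigma$, and a morphism $f$ is called \emph{null} when $\sigma f=f$. Their main theorem \cite[Theorem 6.12]{CC} says that the resulting category $\bmods$ over the Boolean semifield $\B$ is homological. Banerjee \cite{Ba} extended it to modules over a finite Boolean algebra. The weaker property of semiexactness was obtained in \cite{Ba} for finite Heyting algebras, and by Jun, Mincheva and Rowen \cite{JMR} for a class of modules with a negation map. An extension to sheaves is anticipated in the introduction of \cite{CC}.

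Let $\cT$ be a Grothendieck topos and $\cO$ a sheaf of unital semirings on $\cT$, not necessarily commutative. Let $\om$ be the category of left $\cO$-modules with a linear involution. Our first result, proved in \S\ref{s:hom}, decides in every case whether it is homological.

\begin{thm}\label{A}
The following conditions are equivalent.
\begin{enumerate}
\item The category $\om$, with its null morphisms, is homological.
\item Its normal monomorphisms are stable under composition.
\item It satisfies the subquotient axiom $ex3$.
\item Locally on $\cT$ there are sections $a,b$ of $\cO$ with $2a+3b=1$.
\end{enumerate}
\end{thm}

Condition 4 holds in characteristic one, that is when $1+1=1$. So the theorem applies to $\R_{\max}$, to every Heyting algebra, and to the structure sheaf of the scaling site \cite{CCss}. The condition also holds for rings and for $\R_{\geq0}$, and it fails for $\N$. In the theory of commutative monoids it is known as weak divisibility of the element $1$, see \cite{PR}. Unlike the proof in \cite{CC}, ours uses no injective objects.

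The second main result of \cite{CC} concerns the object $\yb M=M\times M$, with the flip as involution. If $M$ is a finite $\B$-module whose dual is generated by its atoms, then every morphism out of $\yb M$ with null kernel is injective. In \S\ref{s:ker} we show that this hypothesis is necessary, and we remove finiteness.

\begin{thm}\label{B}
For any $\B$-module $M$ the following are equivalent.
\begin{enumerate}
\item Every morphism $\yb M\to N$ in $\bmods$ with null kernel is injective.
\item For all $x<x'\leq y$ in $M$ there is $r\geq x$ with $x'\not\leq r$ and $y\leq r+x'$.
\end{enumerate}
For finite $M$ they hold exactly when $\Hom_\B(M,\B)$ is generated by its atoms.
\end{thm}

Assume now that $\cO$ has characteristic one, so that the Hom sets of $\om$ are objects of $\bmods$. A \emph{short doubly exact sequence} $c$ is a diagram $C'\subset C\xrightarrow{c''}C''$ in which $C'$ is the kernel of $c''$ and $C''=C/C'$ is the cokernel of the inclusion. Let $\cC_X$ be the category of pairs $(c,v)$ with $v:C'\to X$; its arrows are the morphisms of sequences compatible with the maps to $X$. As in \cite[\S8.2]{CC}, the Ext functor is the satellite
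\begin{equation}\label{ext}
\Ext(Q,X):=\varinjlim_{(c,v)\in\cC_X}\Coker\big(\Hom(Q,C)\to\Hom(Q,C'')\big).
\end{equation}
We allow all sequences here, so the existence of the colimit has to be proved.

In \cite{CC} two non-null values of Ext are computed by means of a \emph{semi-resolution}, that is, a short doubly exact sequence $X\subset I\to I/X$ with $I$ injective. This method meets two obstacles. A finite object need not have a finite semi-resolution \cite[\S7.3.1]{CC}, and when it has one, an independence property called condition (a) must be verified. The next theorem avoids both, since it accepts any embedding in an injective object.

\begin{defn}\label{cocycle}
Let $X\subset Y$ be a subobject, with cokernel $\rho:Y\to Y/X$. A \emph{cocycle} on $Q$ for $X\subset Y$ is a pair of morphisms $\pi:P\to Q$, $m:P\to Y$, with $\pi$ surjective, such that
$$m(\Ker\pi)\subset X\qquad\text{and}\qquad \rho m=u\pi\ \text{ for some }u:Q\to Y/X.$$
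We call $u$ its \emph{value}. We write $u_1\asymp u_2$ if $u_1,u_2$ are the values of cocycles $(\pi,m_1)$, $(\pi,m_2)$ with $m_1=m_2$ on $\Ker\pi$.
\end{defn}

\begin{thm}\label{C}
Let $\cO$ have characteristic one and let $Q,X$ be objects of $\om$. Choose any embedding $X\subset I$ with $I$ injective, and let $Z\subset\Hom(Q,I/X)$ be the set of values of cocycles. Then the colimit \eqref{ext} exists and is the quotient of $Z$ by the equivalence relation generated by $\asymp$.
\end{thm}

In particular $\Ext(Q,X)$ is finite and computable for all finite objects of $\bmods$. We can also say when the classical formula is valid.

\begin{thm}\label{D}
$(i)$ Over a semiring of characteristic one, let $Q$ be a finite object. Then every semi-resolution $X\subset I\to I/X$ satisfies condition (a) for $\Hom(Q,-)$, and
$$\Ext(Q,X)=\Coker\big(\Hom(Q,I)\to\Hom(Q,I/X)\big).$$
$(ii)$ In $\bmods$ there are a countable $Q$ and a semi-resolution with $|I|=8$ for which condition (a) fails and the canonical map from this cokernel to $\Ext(Q,X)$ is not injective.
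\end{thm}

Part $(i)$ replaces the case analysis behind the third main result of \cite{CC}, and shows that the hypothesis on endomorphisms in \cite[\S8.5]{CC} is always fulfilled. Theorems \ref{C} and \ref{D} are proved in \S\ref{s:ext}.

In \S\ref{s:coh} we apply these results to the global sections $\Gamma=\Hom(\yb\cO,-)$ and their satellite $S\Gamma=\Ext(\yb\cO,-)$. The theory of \cite{CC} was developed in order to define $H^1$, a problem recorded as open in \cite[\S1]{CCrr}. Within this framework we obtain a negative answer.

\begin{thm}\label{E}
Let $\cO$ have characteristic one.

$(i)$ On a paracompact Hausdorff space, $S\Gamma(X)$ is null for every $X$, and is isomorphic to $\Gamma(X^\sigma)$.

$(ii)$ Assume that there is a morphism of sheaves of semirings $\cO\to\B$, and that $\cT$ is either a connected paracompact Hausdorff space with more than one point, or a connected topos with a non-trivial $\Z$-torsor. Then there is no functor $H^1:\om\to\bmods$ with morphisms $\delta_c$, natural in the short doubly exact sequence $c$, such that
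$$\Gamma(C)\longrightarrow\Gamma(C'')\xrightarrow{\ \delta_c\ }H^1(C')$$
is exact for every $c$.
\end{thm}

Part $(ii)$ covers sheaves of $\R_{\max}$-modules on connected tropical curves, on the scaling site, and on its square. It does not exclude theories built on other notions of exactness, such as the \v Cech theory of \cite{Ju}, or on a restricted class of sheaves.

\section{Modules with involution on a topos}

In \S\ref{s:kc} we describe kernels and cokernels for arbitrary $\cO$. In \S\ref{s:one} we collect the additional facts needed in characteristic one.

An element of a sheaf means a local section. Statements about elements, including the existence of an element or of an integer, are understood locally. Surjective means locally surjective. A subobject is a $\sigma$-stable submodule. An element is \emph{null} if it is fixed by $\sigma$, and $N^\sigma$ is the subobject of null elements of $N$. The objects of $\om$ are the modules over $\cO[\sigma]=\yb\cO$, where $\sigma^2=1$.

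\subsection{Kernels, cokernels and chains}\label{s:kc}

We recall the definitions of \cite[\S1.3]{Gr}. A category with an ideal of null morphisms is \emph{semiexact} if each null morphism factors through an object with null identity, and each morphism has a kernel and a cokernel relative to the ideal. Kernels and cokernels are called \emph{normal} monomorphisms and epimorphisms. A sequence $\xrightarrow{f}\ \xrightarrow{g}$ is exact if $\Ker g$ is the kernel of the cokernel of $f$. A morphism is exact if it induces an isomorphism from the cokernel of its kernel to the kernel of its cokernel. Equivalently, it is a normal epimorphism followed by a normal monomorphism \cite[Lemma 6.5]{CC}. A semiexact category is \emph{homological} if it satisfies:
\begin{itemize}
\item[$ex2$.] Normal monomorphisms are stable under composition, and so are normal epimorphisms.
\item[$ex3$.] If $M\subset N$ is normal and $q$ is a normal epimorphism out of $N$ with $\Ker q\subset M$, then $q|_M$ is exact.
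\end{itemize}

Let $E\subset N$ be a subobject. We write \emph{$x\sim_Ex'$ in $N$} if there is a chain $x=x_0,\dots,x_n=x'$ with
\begin{equation}\label{chain}
x_{i-1}=z_i+k_i,\qquad x_i=z_i+\sigma k_i,\qquad z_i\in N,\quad k_i\in E.
\end{equation}
The ambient object matters, since it has to contain the $z_i$. The pairs joined by one step form a reflexive and symmetric subobject of $N\times N$. Hence $\sim_E$ is a congruence, and it is the least one which identifies $k$ with $\sigma k$ for all $k\in E$. We denote the quotient by $N/E$. For $\cO=\B$ compare \cite[\S6.3]{CC}.

\begin{prop}\label{semi}
For every $\cO$ the category $\om$ is semiexact. A morphism $f:L\to N$ has kernel $f^{-1}(N^\sigma)$ and cokernel $N/f(L)$. Normal epimorphisms are stable under composition.
\end{prop}
\begin{proof}
A morphism to $N$ is null exactly when it factors through $N^\sigma$. Together with the minimality of $\sim_E$, this gives the first two assertions. Let $\alpha,\beta$ be composable normal epimorphisms and let $h$ be null on $\Ker(\beta\alpha)$. This kernel contains $\Ker\alpha$, so $h=h_1\alpha$. Since $\alpha$ maps $\Ker(\beta\alpha)$ onto $\Ker\beta$, the morphism $h_1$ factors through $\beta$. Thus the surjection $\beta\alpha$ is the cokernel of its kernel.
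\end{proof}

\subsection{Characteristic one and injective objects}\label{s:one}

In this subsection $1+1=1$ in $\cO$. Modules are ordered by $x\leq y\iff x+y=y$, and $p=1+\sigma$ projects $N$ onto $N^\sigma$. Since $p$ is constant along chains, the map $N\to N/E$ is injective on $N^\sigma$.

\begin{lem}\label{confl}
Let $E\subset M\subset N$ be subobjects and let $x\sim_Ex'$ in $N$.

$(i)$ There is $k\in E$ with $x+k=x'+k\sim_Ex$.

$(ii)$ If $x,x'\in M$, then $x\sim_Ex'$ in $M$.
\end{lem}
\begin{proof}
Take a chain \eqref{chain} and put $h_i=p(k_1+\dots+k_i)$. From $x_{i-1}+pk_i=x_i+pk_i$ we get $x+h_i=x_i+h_i$. Hence $k_i\leq x_{i-1}\leq x+h_{i-1}$, so that
$$x+h_{i-1}=(x+h_{i-1})+k_i,\qquad x+h_i=(x+h_{i-1})+\sigma k_i.$$
This is a chain from $x$ to $x+h_n$ whose auxiliary terms lie in $x+E$. The reversed chain joins $x'$ in the same way to $x'+h_n=x+h_n$. Both assertions follow.
\end{proof}

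Let $U$ be an object of a small site for $\cT$. An \emph{ideal} of $N|_U$ is a subsheaf which contains $0$, is stable under addition and is downward closed. If $A$ is an additive submonoid, its downward closure $\dn A$ is an ideal. Regard the subobject classifier $\Omega$ as a $\B$-module with sum $\wedge$. The ideals of $N|_U$ are then classified by the additive maps $N\to\Omega^U$, and hence by the morphisms in $\om$ from $N$ to the coinduced module
$$I_U:=\underline{\Hom}_\B(\cO[\sigma],\Omega^U).$$
Under this bijection sums become intersections, the order is reversed, and precomposition becomes inverse image. The next lemma is the sheaf version of a standard fact, see \cite{Wa}.

\begin{lem}\label{inj}
Each $I_U$ is injective and every object embeds in a product of such objects. Hence every injective object is a retract of such a product.
\end{lem}
\begin{proof}
If $M\subset N$, an ideal $J$ of $M|_U$ is the trace of the ideal $\dn J$ of $N|_U$. Two distinct sections $x,y\in N(U)$ are separated by one of the ideals $\dn\{0,x\}$, $\dn\{0,y\}$.
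\end{proof}

In an abelian category, two maps which agree on the kernel of an epimorphism $\pi$ differ by a map of the form $g\pi$. Here is the substitute for this fact.

\begin{lem}\label{homotopy}
Let $I$ be injective, let $\pi:P\to Q$ have kernel $K$, and let $m_1,m_2:P\to I$ agree on $K$.

$(i)$ There is $g:Q\to I$ such that $g\pi\leq m_i$ on $K$, and $m_1+g\pi=m_2+g\pi$ on $P$.

$(ii)$ If $\cT$ is the topos of sets and $Q$ is finite, then $m_1\sim_Em_2$ in $\Hom(P,I)$, where $E=\Hom(Q,I)\circ\pi$, by a chain of length $2|Q|$.
\end{lem}
\begin{proof}
Both statements pass to products and retracts. We may therefore take $I=I_U$, with $U$ a point in $(ii)$. Then $m_1,m_2$ are ideals $J_1,J_2$ with the same trace $J$ on $K$.

$(i)$ Let $g$ correspond to $G=\dn\pi(J)$. The inclusion $J\subset\pi^{-1}G$ is the first condition. Let $s\in J_i\cap\pi^{-1}G$, so that $\pi s\leq\pi k$ with $k\in J$. Then $\pi(s+k)=\pi k$ is null, whence $s+k\in J_i\cap K=J$. Thus $J_i\cap\pi^{-1}G=\dn J$ for both values of $i$, which is the second condition.

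$(ii)$ Put $n=|Q|$ and define
$$L_0=J_i,\qquad G_j=\dn\pi(L_{j-1}),\qquad L_j=L_{j-1}\cap\sigma\pi^{-1}G_j.$$
Since $L_{j-1}=L_{j-1}\cap\pi^{-1}G_j$, the $L_j$ form a chain for $\sim_E$. By induction they all contain $J$. The non-empty sets $G_j$ decrease, so $G_{j+1}=G_j$ for some $j\leq n$. As $G_{j+1}\subset\sigma G_j$, this ideal is $\sigma$-stable. Its largest element is therefore null, and it equals $\pi s_0$ for some $s_0\in L_j$. For every $s\in L_j$ we get $s+s_0\in J_i\cap K=J$. Hence $L_j=L_n=\dn J$, which does not depend on $i$.
\end{proof}

\section{The homological axioms and the equation $2a+3b=1$}\label{s:hom}

In this section $\cO$ is arbitrary and we prove Theorem \ref{A}. Condition 1 implies conditions 2 and 3 by definition. We show in \S\ref{s:suff} that 4 implies 1, and in \S\ref{s:nec} that each of 2 and 3 implies 4.

\subsection{Moving a chain into a kernel}\label{s:suff}

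\begin{lem}\label{key}
Assume condition 4. Let $M=\Ker f$ be a normal subobject of $N$ and let $E\subset M$ be a subobject. If $x\in M$ and $x\sim_Ex'$ in $N$, then $x'\in M$ and $x\sim_Ex'$ in $M$.
\end{lem}
\begin{proof}
The map $f$ is constant along the chain, so all the $x_i$ lie in $M$. It is thus enough to treat one step $x=z+k$, $x'=z+\sigma k$. Put $h=a+b$, so that $1=h+h+b$. Put $\zeta=f(z)$ and $\kappa=f(k)=\sigma\kappa$. Since $x\in M$ we have $\zeta+\kappa=\sigma\zeta+\kappa$. Multiplying by $h$, or multiplying by $b$ and adding $a\kappa$, gives
$$h\zeta+h\kappa=h\sigma\zeta+h\kappa,\qquad b\zeta+h\kappa=b\sigma\zeta+h\kappa.$$
Apply these in turn to the three terms of $\zeta=h\zeta+h\zeta+b\zeta$. The result is $\zeta+h\kappa=\sigma\zeta+h\kappa$. Therefore $y=z+hk$ and $y'=z+h\sigma k$ belong to $M$, and
$$x=y+(h+b)k\ \sim_E\ y+(h+b)\sigma k=(y'+b\sigma k)+hk\ \sim_E\ (y'+b\sigma k)+h\sigma k=x'$$
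is a chain in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, $4\Rightarrow1$]
Let $L$ be normal in $M$, and let $M=\Ker f$ be normal in $N$. Suppose that $x\sim_L\sigma x$ in $N$. Then $f(x)=f(\sigma x)$, so $x\in M$. By Lemma \ref{key} we have $x\sim_L\sigma x$ in $M$, so $x\in L$. Thus $L$ is the kernel of $N\to N/L$. With Proposition \ref{semi} this proves $ex2$.

For $ex3$, let $q$ be a normal epimorphism out of $N$ with kernel $K\subset M=\Ker f$. Then $f=f'q$ for some $f'$, and $q(M)=\Ker f'$ is normal. By Lemma \ref{key} the surjection $M/K\to q(M)$ is injective. So $q|_M$ is a normal epimorphism followed by a normal monomorphism.
\end{proof}

\subsection{Small scalars}

Until the end of \S\ref{s:hom}, the relation $r\leq r'$ between scalars means that $r+d=r'$ for some $d$. This preorder is compatible with sums and with products on either side. We call $u\in\cO$ \emph{small} if $2u\leq1$.

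\begin{lem}\label{small}
$(i)$ If $e+f=1$, then $ef$ is small.

$(ii)$ If $1\leq u_1+\dots+u_n$ with all $u_i$ small, then $2a+3b=1$ has a solution.
\end{lem}
\begin{proof}
$(i)$ We have $e^2+fe=e=e^2+ef$. Hence $1=(e+f)^2=e^2+2ef+f^2$.

$(ii)$ Write $1=2u_i+w_i$, and put $W_0=1$, $W_i=w_1\cdots w_i$. Then $W_{i-1}=2W_{i-1}u_i+W_i$. With $b=W_n$ and $h=\sum W_{i-1}u_i$ this gives $1=2h+b$, and $b\leq W_{i-1}$ for all $i$. Consequently $b\leq\sum bu_i\leq h$. Writing $h=a+b$, we obtain $1=2a+3b$.
\end{proof}

\subsection{Necessity of the equation}\label{s:nec}

Let $N=\cO^4$ be the free object on two generators $z,k$, where $(e,e',t,t')$ stands for $ez+e'\sigma z+tk+t'\sigma k$. Let $E$ be the subobject generated by $k$. For scalars, write $e\equiv_cf$ if $e\leq f+nc$ and $f\leq e+nc$ for some $n\in\N$. For each $c$ this is an equivalence relation. Moreover $e\equiv_cf$ and $e'\equiv_{c'}f'$ imply $e+e'\equiv_{c+c'}f+f'$ and $re\equiv_{rc}rf$.

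We therefore get a congruence $\Theta$ on $N$ by identifying $(e,e',t,t')$ with $(f,f',s,s')$ when
$$t+t'=s+s'=:c,\qquad e\equiv_cf,\qquad e'\equiv_cf'.$$
Let $\Theta_0$ be the finer congruence which also requires $t=s$, $t'=s'$ and $e+e'=f+f'$. The normal subobject
$$M=\Ker(N\to N/\Theta)=\{(e,e',t,t')\mid e\equiv_{t+t'}e'\}$$
contains $E$, $z+k$ and $z+\sigma k$. Put $N_0=N/\Theta_0$, and let $E_0,M_0$ be the images of $E,M$ in $N_0$. Then $M_0=\Ker(N_0\to N/\Theta)$ is normal.

\begin{lem}\label{test}
Each of the conditions 2 and 3 of Theorem \ref{A} implies that $z+k\sim_{E_0}z+\sigma k$ in $M_0$.
\end{lem}
\begin{proof}
Assume 2. Then $L=\Ker(M_0\to M_0/E_0)$ is normal in $N_0$ and contains $E_0$. In $N_0$ we have $z+k\sim_{E_0}z+\sigma k=\sigma(z+k)$, the equality coming from $1\equiv_10$. Hence $z+k\in L$, which is the assertion.

Assume 3. Let $K=\Ker(N\to N/E)$. Chains for $\sim_E$ do not change $e$ or $e'$, so $K=E+N^\sigma\subset M$. In particular $\sim_K$ and $\sim_E$ coincide in $M$. By $ex3$ the map $M/K\to N/E$ is injective. Hence $z+k\sim_Ez+\sigma k$ in $M$, and we project this chain to $M_0$.
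\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, $2\Rightarrow4$ and $3\Rightarrow4$]
Take a chain $x_0,\dots,x_\ell$ in $M_0$ as in Lemma \ref{test}. The functions $t$, $t'$ and $e+e'$ are well defined on $N_0$, and $e+e'=t+t'=1$ along the chain. Write the $i$-th step as
$$x_{i-1}=y+(0,0,r,r'),\qquad x_i=y+(0,0,r',r),$$
where $y$ is represented by $(e,e',t,t')\in M$. Put $c=t+t'$ and $d_i=r+r'$. Then $e+e'=1$, $d_i+c=1$ and $e\equiv_ce'$.

For some $n$ we thus have $e^2\leq e(e'+nc)\leq ee'+nc$, and likewise $e'^2\leq e'e+nc$. Hence $1=(e+e')^2\leq2ee'+2e'e+2nc$. Multiplying on the left by $d_i\leq1$ gives
$$d_i\leq2ee'+2e'e+2n\,d_ic.$$
By Lemma \ref{small} $(i)$ the right side is a sum of small scalars.

The last coordinate of $x_i$ is at most that of $x_{i-1}$ plus $d_i$. It is $0$ for $x_0$ and $1$ for $x_\ell$. So $1\leq\sum d_i$, and Lemma \ref{small} $(ii)$ completes the proof.
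\end{proof}

\section{Morphisms with null kernel}\label{s:ker}

In this section we work in $\bmods$ and prove Theorem \ref{B}. When $M$ has a largest element, condition 2 of that theorem is known in lattice theory as conjunctivity, see \cite{DIM}.

We use the following way of forming quotients. Let $\gamma$ be a closure operator on an object $N$, that is, a monotone idempotent map with $\gamma(x)\geq x$, and assume that it commutes with $\sigma$. Then $\gamma(N)$, with the sum $\gamma(x+y)$, is an object of $\bmods$, and $\gamma:N\to\gamma(N)$ is a surjective morphism.

\begin{proof}[Proof of Theorem \ref{B}]
$2\Rightarrow1$. Let $\phi(\xi)=\phi(\eta)$ with $\xi\neq\eta$. Comparing both with $\xi+\eta$, we may assume $\xi<\eta$. Applying $\sigma$ if necessary, we may assume that their first coordinates satisfy $x<x'$. Let $y$ be the sum of the two coordinates of $\eta$. Adding $(0,y)$ gives $\phi(x,y)=\phi(x',y)$. Take $r$ as in 2 and put $r'=r+x'$. Adding $(r,r')$ gives $\phi(r,r')=\phi(r',r')$. So the kernel contains the non-null element $(r,r')$.

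$1\Rightarrow2$. Given $x<x'\leq y$, put $\gamma(\xi)=\xi+(x',x')$ if $\xi\geq(x,y)$ or $\xi\geq(y,x)$, and $\gamma(\xi)=\xi$ otherwise. This is a closure operator on $\yb M$ commuting with $\sigma$, and $\gamma(x,y)=\gamma(x',y)$. By 1 its kernel contains some $(r,r')$ with $r\neq r'$. Up to symmetry $(r,r')\geq(x,y)$, and then $r+x'=r'\geq y$. Since $r\neq r'$ we have $x'\not\leq r$.

Let $M$ be finite. It suffices to test 2 with $y$ the largest element, and $r$ can then be enlarged to a coatom. So 2 says that for $x<x'$ some coatom is above $x$ but not above $x'$. This means that every element is a meet of coatoms. The dual of $M$ is the opposite lattice, and the last assertion follows.
\end{proof}

\section{The Ext functor}\label{s:ext}

From now on $\cO$ has characteristic one. In \S\ref{s:seq} we attach a short doubly exact sequence to each cocycle. This leads to the computation of Ext in \S\ref{s:comp}, and to the study of condition (a) in \S\ref{s:a}.

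\subsection{The sequence attached to a cocycle}\label{s:seq}

We imitate the classical construction of an extension from a cocycle. Let $(\pi,m)$ be a cocycle on $Q$ for $X\subset Y$, and put
$$D=D(\pi,m)=\{(\pi s,\,ms+x)\mid s\in P,\ x\in X\}\subset Q\times Y.$$
Let $D'$ be the kernel of $\pr_1:D\to Q$, and let $d=d(\pi,m)$ be the short doubly exact sequence $D'\subset D\xrightarrow{d''}D''=D/D'$. Its ends need not be $X$ and $Q$, but they are related to them as follows.

\begin{lem}\label{seq}
One has $\pr_2(D')\subset X$, and there is a unique morphism $u_D:Q\to D''$ with $u_D(\pi s)=d''(\pi s,ms)$.
\end{lem}
\begin{proof}
If $(\pi s,ms+x)\in D'$, then $s\in\Ker\pi$, so $ms+x\in X$. If $\pi s=\pi s'$, then $ms\sim_Xms'$ in $Y$. Hence $(\pi s,ms)\sim_{0\times X}(\pi s',ms')$ in $Q\times Y$. By Lemma \ref{confl} $(ii)$ the same holds in $D$. Since $0\times X\subset D'$, these two elements have the same image in $D''$.
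\end{proof}

\subsection{Computation of the colimit}\label{s:comp}

\begin{proof}[Proof of Theorem \ref{C}]
Two cocycles can be added after pulling them back to the fibre product of their sources over $Q$. It follows that $Z$ is a subobject of $\Hom(Q,I/X)$, and that $\asymp$ is a reflexive and symmetric subobject of $Z\times Z$. Thus the quotient $H$ described in the theorem is an object of $\bmods$.

\smallskip
\emph{A cocone with vertex $H$.} Let $(c,v)\in\cC_X$ and $u:Q\to C''$. A \emph{lift} of $u$ is a surjection $\pi:P\to Q$ together with $\xi:P\to C$ such that $c''\xi=u\pi$. The fibre product $Q\times_{C''}C$ provides one. For any lift, $\xi(\Ker\pi)\subset C'$.

Extend $v$ to $w:C\to I$, and let $w'':C''\to I/X$ be the induced map. Then $(\pi,w\xi)$ is a cocycle with value $w''u$. Its restriction to $\Ker\pi$ is $v\xi$, so the class
$$\chi_{c,v}(u):=[w''u]\in H$$
does not depend on $w$. The maps $\chi_{c,v}$ are therefore morphisms compatible with the arrows of $\cC_X$. If $u=c''\xi$ with $\xi:Q\to C$, the cocycles $(\id,w\xi)$ and $(\id,\sigma w\xi)$ agree on $\Ker\id=Q^\sigma$, so $\chi_{c,v}(u)$ is null. Hence the $\chi_{c,v}$ factor through the cokernels in \eqref{ext} and form a cocone.

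For a cocycle with value $u$, the choice $w=\pr_2$ shows that $\chi_{d,\pr_2}(u_D)=[u]$. So every element of $H$ lies in the image of some $\chi_{c,v}$. By taking direct sums of sequences, any two elements lie in the image of the same $\chi_{c,v}$.

Let $(\phi_{c,v})$ be any other cocone; we regard $\phi_{c,v}$ as a map on $\Hom(Q,C'')$. It remains to prove that $\phi_{c,v}(u)$ depends only on $\chi_{c,v}(u)$. By the last paragraph, the resulting map on $H$ is then a morphism and is the unique factorization. For a cocycle for $X\subset I$, put $\phi(\pi,m)=\phi_{d,\pr_2}(u_D)$.

\smallskip
\emph{Step 1. For every lift $(\pi,\xi)$ of $u$ and every extension $w$ of $v$,}
\begin{equation}\label{star}
\phi_{c,v}(u)=\phi(\pi,w\xi).
\end{equation}
The lift is a cocycle for $C'\subset C$. Form $D=D(\pi,\xi)\subset Q\times C$ and the object $(d,v\,\pr_2)$ of $\cC_X$. The maps
$$\pr_2:D\to C,\qquad \id\times w:D\to D(\pi,w\xi)$$
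are arrows of $\cC_X$ from this object to $(c,v)$ and to $(d(\pi,w\xi),\pr_2)$. They send $u_D$ to $u$ and to $u_{D(\pi,w\xi)}$, as one checks after composing with $\pi$. So both sides of \eqref{star} equal $\phi_{d,v\,\pr_2}(u_D)$.

\smallskip
\emph{Step 2. The element $\phi(\pi,m)$ depends only on the value of the cocycle.} Let $(\pi_1,m_1)$, $(\pi_2,m_2)$ have the same value $u$. Put $D_i=D(\pi_i,m_i)$ and
$$P=\{(q,y)\in D_1\cap D_2\mid\rho y=uq\},$$
with projections $\pi$ to $Q$ and $m$ to $I$. Given $q\in Q$, choose $s_i$ with $\pi_is_i=q$. Lemma \ref{confl} $(i)$ gives $k\in X$ such that $y=m_1s_1+k=m_2s_2+k$ satisfies $\rho y=uq$. So $\pi$ is surjective.

For any $(q,y)\in P$ we have $(q,y)\sim_{0\times X}(q,m_is_i)$ in $Q\times I$, hence in $D_i$ by Lemma \ref{confl} $(ii)$. Thus $\pi$ and the inclusion $P\subset D_i$ form a lift of $u_{D_i}$. Formula \eqref{star} with $w=\pr_2$ gives $\phi(\pi_i,m_i)=\phi(\pi,m)$ for $i=1,2$.

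\smallskip
\emph{Step 3. If the cocycles $(\pi,m_1)$, $(\pi,m_2)$ agree on $\Ker\pi$, then $\phi(\pi,m_1)=\phi(\pi,m_2)$.} Take $g$ as in Lemma \ref{homotopy} $(i)$, and put $D_i=D(\pi,m_i)$. Since $g\pi\leq m_i$ on $\Ker\pi$, the morphism $w=\pr_2+g\,\pr_1:D_i\to I$ agrees with $\pr_2$ on $D_i'$. Apply \eqref{star} to this $w$ and to the lift $s\mapsto(\pi s,m_is)$ of $u_{D_i}$. We obtain $\phi(\pi,m_i)=\phi(\pi,m_i+g\pi)$, and the right side does not depend on $i$.

\smallskip
By the three steps, $\phi_{c,v}(u)$ depends only on $[w''u]=\chi_{c,v}(u)$.
\end{proof}

\begin{cor}\label{cor}
$(i)$ If $\pi_0:P_0\to Q$ is surjective and $P_0$ is projective, then $Z$ and $\asymp$ can be computed using only cocycles $(\pi_0,m)$.

$(ii)$ For finite objects $Q,X$ over a finite semiring of characteristic one, $\Ext(Q,X)$ is finite and is obtained by a finite enumeration.

$(iii)$ One has $\Ext(Q,X)^\sigma\simeq\Hom(Q,X^\sigma)$.
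\end{cor}
\begin{proof}
$(i)$ For any surjection $\pi:P\to Q$ write $\pi_0=\pi\lambda$, and replace $m$ by $m\lambda$.

$(ii)$ Both $P_0$ and $I$ can be taken finite, the latter by the proof of Lemma \ref{inj}.

$(iii)$ Write $p:I\to I^\sigma$ as $\bar p\rho$. A cocycle satisfies $\bar pu\pi=mp$, and $p(P)\subset\Ker\pi$. So $\bar pu$ maps $Q$ into $X^\sigma$ and depends only on $[u]$. Conversely each $g:Q\to X^\sigma$ gives the cocycle $(\id,g)$. The identities $\bar p\rho g=g$ and $\rho\bar pu=pu$ finish the proof.
\end{proof}

\subsection{Semi-resolutions and condition (a)}\label{s:a}

Let $\iota:X\subset I\to I/X$ be a semi-resolution and let $F=\Hom(Q,-)$. \emph{Condition (a)} of \cite[Theorem 4.2.2]{Gr}, in the form of \cite[\S8.3]{CC}, is the following: any two morphisms $c\to\iota$ of short doubly exact sequences which agree on $C'$ induce the same map $\Coker F(c'')\to\Coker F(\rho)$.

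Taking $c=\iota$ and $w=\id$ in \S\ref{s:comp}, we see that $Z=\Hom(Q,I/X)$ and that $u\mapsto[u]$ induces a surjection
$$\chi:\Coker F(\rho)\longrightarrow\Ext(Q,X).$$
Condition (a) holds if and only if $\chi$ is injective. Indeed the two induced maps have the same composite with $\chi$. Conversely, under (a) the induced maps form a cocone, which yields a left inverse of $\chi$.

\begin{proof}[Proof of Theorem \ref{D}]
$(i)$ Let $u_1\asymp u_2$, by means of cocycles $(\pi,m_i)$. Put $E=\rho\circ\Hom(Q,I)$, and embed $\Hom(Q,I/X)$ in $\Hom(P,I/X)$ by composition with $\pi$. Lemma \ref{homotopy} $(ii)$ gives $u_1\sim_Eu_2$ in the larger object. By Lemma \ref{confl} $(ii)$ this holds in the smaller one. So $\chi$ is injective.

$(ii)$ We use the semi-resolution of \cite[\S7.3.2]{CC}. Here $I=\yb\B\times\B=\B^3$, with $\sigma$ exchanging the first two coordinates, and $X$ is the complement of $\{(1,0,0),(0,1,0)\}$. The map $\rho$ identifies $(1,0,1)$, $(0,1,1)$, $(1,1,1)$ and nothing else.

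Let $P=\N\times\N\times\B$, with the componentwise maximum as sum and the same involution. Consider the closure operator
$$\pi(i,j,0)=(i,j,0),\qquad\pi(i,j,1)=(\max(i,j-1),\ \max(j,i-1),\ 1),$$
and the quotient $Q=\pi(P)$ as in \S\ref{s:ker}. Then $\Ker\pi=P^\sigma$. The morphism
$$m(i,j,\epsilon)=(\min(i,1),\min(j,1),\epsilon)$$
satisfies $\rho m\pi=\rho m$. So $(\pi,m)$ is a cocycle, and its value $u$ is not null. Since $m=\sigma m$ on $\Ker\pi$, we have $[u]=[\sigma u]$ in $\Ext(Q,X)$.

Suppose that $u$ and $\sigma u$ have the same image in $\Coker F(\rho)$. The first non-trivial step of a chain between them provides a non-null $g:Q\to I$ with $\rho g\leq u$. Let $\alpha:P\to\B$ be the first coordinate of $g\pi$. The inequality forces $\alpha(0,j,0)=0$ for all $j$, and $\alpha(0,0,1)=0$. Since $\pi(0,i+1,1)=\pi(i,i+1,1)$, we get $\alpha(i,i+1,1)=0$ for all $i$. Thus $\alpha=0$ and $g$ is null, a contradiction. So $\chi$ is not injective.
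\end{proof}

An injective object of $\bmods$ has a largest element, and the intervals of a projective object are finite. So an object which is both injective and projective is finite, as are its quotients. Theorem \ref{D} $(i)$ therefore covers all the sequences considered in \cite[\S8.5]{CC}.

\section{Sheaf cohomology}\label{s:coh}

In this section $Q=\cO[\sigma]$, so that $\Hom(Q,-)=\Gamma$. In \S\ref{s:ord} we give a criterion for a cohomology class to be null and apply it to paracompact spaces. In \S\ref{s:nogo} we deduce the obstruction to exactness.

\subsection{Totally ordered lifts}\label{s:ord}

Let $c$ be a short doubly exact sequence. We say that $u\in\Gamma(C'')$ \emph{has ordered lifts} if there is a subsheaf of sets $Y\subset C$ which locally has sections, whose elements all map to $u$, and in which any two elements are locally comparable.

\begin{lem}\label{ordered}
If $u$ has ordered lifts, then $\chi_{c,v}(u)\in S\Gamma(X)$ is null for every $v:C'\to X$.
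\end{lem}
\begin{proof}
Let $P$ be the free object of $\om$ on the sheaf $Y$. The maps $\pi[y]=1$ and $\xi[y]=y$ define a lift of $u$. An element $s\in\Ker\pi$ is locally of the form $\sum q_i[y_i]$, where $y_1\leq\dots\leq y_n$ and $q=\sum q_i$ is null. Then
$$qy_1\leq\xi(s)\leq qy_n.$$
The two ends are null and have the same image $qu$ in $C''$, so they are equal. Hence $\xi=\sigma\xi$ on $\Ker\pi$. The cocycles $(\pi,w\xi)$ and $(\pi,\sigma w\xi)$ therefore give $w''u\asymp\sigma w''u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E} $(i)$]
By Lemma \ref{ordered} and Corollary \ref{cor} $(iii)$ it suffices to show that every $u\in\Gamma(C'')$ has ordered lifts. Choose an open cover $(U_i)$, lifts $y_i\in C(U_i)$ of $u$, and a subordinate locally finite partition of unity $(\lambda_i)$. We use the barycentric refinement, as in \cite[Lemma 5.9]{MS}. For a finite non-empty set $S$ of indices let
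$$V_S=\{t\mid\min_{i\in S}\lambda_i(t)>\sup_{j\notin S}\lambda_j(t)\},$$
an empty supremum being $0$. These sets form an open cover, and $V_S\subset U_i$ for $i\in S$. If $V_S$ meets $V_{S'}$, then one of $S,S'$ contains the other.

Since $u+u=u$, the section $y_S=\sum_{i\in S}y_i\in C(V_S)$ is again a lift of $u$. At each point the germs of the $y_S$ are totally ordered. We take for $Y$ the subsheaf formed by these germs.
\end{proof}

\subsection{The obstruction to exactness}\label{s:nogo}

\begin{proof}[Proof of Theorem \ref{E} $(ii)$]
Suppose that $H^1$ and $\delta$ exist. Then $\delta_c\circ\Gamma(c'')$ is null, and by naturality the maps $H^1(v)\circ\delta_c$ define a cocone on the diagram \eqref{ext}. Hence $\delta_c$ factors through $\chi_{c,\id}$. By Lemma \ref{ordered} every $u$ with ordered lifts lies in $\Ker\delta_c$. By exactness its image in $\Coker\Gamma(c'')$ is null.

We contradict this with sequences of sheaves of $\B$-modules. They remain short doubly exact after restriction along $\cO\to\B$, because kernels and chains do not involve the scalars.

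\smallskip
\emph{The case of a space.} Fix two distinct points $t_0,t_1$. Let $C$ be the constant sheaf $\yb\B$, and let $C'$ be the kernel of its map to the product of the skyscraper sheaves $\yb\B$ at $t_0$ and $t_1$. The stalk of $C''$ is $\yb\B$ at these two points and $\B$ elsewhere. The section $(1,0)$ on the complement of $t_1$ and the section $(0,1)$ on the complement of $t_0$ therefore glue to some $u\in\Gamma(C'')$. It has ordered lifts by \S\ref{s:ord}.

The morphism $\Gamma(C'')\to\yb\B$, $x\mapsto x_{t_0}+\sigma x_{t_1}$, is null on the image of $\Gamma(C)$, because the space is connected. It sends $u$ to $(1,0)$. So the image of $u$ in $\Coker\Gamma(c'')$ is not null.

\smallskip
\emph{The case of a torsor.} Let $A$ be $(\Z\cup\{+\infty\})^2$, with componentwise maximum and the flip, together with an adjoined neutral element $o$. The group $\Z$ acts on $A$ by simultaneous translation. Let $f:A\to\yb\B$ be the morphism which records which coordinates are $+\infty$, and put $A'=\Ker f$. The elements $y_n=(+\infty,n)$, $n\in\Z$, form a totally ordered orbit. With $k_n=(n+1,n)\in A'$ we have
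$$y_n=y_n+k_n,\qquad y_{n+1}=y_n+\sigma k_n.$$
So the $y_n$ have a common, $\Z$-invariant image in $A/A'$, which $f$ sends to $(1,0)$.

Twisting by the given torsor is a functor from $\Z$-sets to $\cT$ which preserves finite limits and all colimits. It turns $A'\subset A\to A/A'$ into a short doubly exact sequence $c$, and the common image of the $y_n$ into a non-null section $u\in\Gamma(C'')$ with ordered lifts.

Apart from $o$ and $(+\infty,+\infty)$, the orbits of $A$ are free, so they become copies of the torsor. The torsor has no global section and $\cT$ is connected. Hence $\Gamma(C)$ consists of these two null elements. Thus $\Coker\Gamma(c'')=\Gamma(C'')$, in which $u$ is not null.
\end{proof}

\begin{example}
The topos of the scaling site consists of the $\N^\times$-equivariant sheaves on $[0,\infty)$, see \cite{CCss}. It is connected. The constant sheaf $\Z$, on which $n\in\N^\times$ acts by translation by its $2$-adic valuation, is a torsor without global sections. The same construction works on $[0,\infty)^2\rtimes(\N^\times)^2$. Both $\R_{\max}$ and the structure sheaf of convex piecewise affine functions map to $\B$, by sending $-\infty$ to $0$ and finite-valued sections to $1$. So Theorem \ref{E} $(ii)$ applies.
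\end{example}

\begin{example}
The functor $S\Gamma$ is not null on every space. Take three points $t_0,t_1,\eta$, with the topology generated by $U_i=\{t_i,\eta\}$, and $\cO=\B$. Define $c$ and $u$ as in the case of a space above, and put $X=C'$.

The free object on $U_0\sqcup U_1$ is projective, so by Corollary \ref{cor} $(i)$ we need only cocycles given by pairs $(y_0,y_1)\in I_{t_0}\times I_{t_1}$. Since $X_{t_i}$ is null, $\rho$ is bijective at $t_i$, and such a cocycle is determined by its value. The germ $y_0+\sigma y_1\in X_\eta$ is the image of an element of $\Ker\pi$. It therefore depends only on the class of the cocycle in $S\Gamma(X)$. For $\chi_{c,\id}(u)$ this germ is $(1,0)$, so that class is not null.
\end{example}

\end{document}
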